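\documentclass{amsart}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\fg}{\mathfrak{g}}
\newcommand{\Rep}{\mathrm{Rep}}
\newcommand{\Rept}{\mathrm{Rep}^{\mathrm{t}}}
\newcommand{\Repem}{\mathrm{Rep}^{\mathrm{em}}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\id}{\mathrm{id}}

\numberwithin{equation}{section}

\title[Representations of Lie-Yamaguti algebras by block matrices]
{A short proof of Takahashi's theorem on \\
representations of Lie-Yamaguti algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}


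\begin{document}

\begin{abstract}
Takahashi described the representations of a Lie-Yamaguti algebra $T$
by means of modules over its standard enveloping Lie algebra $L(T)$,
provided that $L(T)$ is semisimple and $[T,T,T]=T$.
He also did so for all infinitesimal $s$-manifolds with semisimple $L(T)$.
We give a short proof of both results.
It consists of a multiplication of $2\times 2$ block matrices
and one application of the Casimir operator.
\end{abstract}

\maketitle

\section{Introduction}

Lie-Yamaguti algebras go back to the work of Nomizu (\cite{Nomizu1954})
and Yamaguti (\cite{Yamaguti1958}) on reductive homogeneous spaces.
Every such algebra $T$ lies in a Lie algebra $L(T)=T\oplus D(T)$,
its standard enveloping Lie algebra.
Representations of $T$ were introduced in \cite{Yamaguti1969}.
Their analogues for an infinitesimal $s$-manifold $(T,\sigma)$
were introduced in \cite{Takahashi2021} in order to describe quandle modules.
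For Lie triple systems, the relation between representations
and modules over Lie algebras with involution is studied in
\cite{Harris1961}, \cite{HP2002} and \cite{BD2009}.

In \cite[Corollaries 6.5 and 6.8]{Takahashi2024},
Takahashi proved the following for semisimple $L(T)$.
If $[T,T,T]=T$, then the category $\Rep(T)$ is equivalent to a category
$\Repem(L(T),T,D(T))$ of $L(T)$-modules with a suitable decomposition.
If $(T,\sigma)$ is an infinitesimal $s$-manifold,
then $\Rep(T,\sigma)$ is equivalent to a similar category $\Repem(L(T),L(\sigma))$,
with no condition on $[T,T,T]$.
We give a simpler proof of these statements
(Corollaries \ref{cor_ly} and \ref{cor_ism}).
We also recover his equivalences for tight representations of an arbitrary $T$
(Theorems \ref{thm_ly} and \ref{thm_ism}).

The proof in \cite{Takahashi2024}, which is the only earlier one we know,
turns a representation $V$ into a Lie-Yamaguti algebra $T\oplus V$
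and works inside $L(T\oplus V)$.
It finds a central extension of $L(T)$ there, splits it by Levi's theorem,
and shows that the splitting respects the reductive decompositions.
The equivalence is then deduced from a uniqueness theorem
for effective minimal reductive triples.

We replace these steps by two observations.
First, the six axioms of a representation can be read off, entry by entry,
from two commutation relations between $2\times2$ block matrices.
This one computation serves for both directions of the correspondence.
Second, these matrices generate a central extension of $L(T)$
whose generators are, under either hypothesis, sums of commutators.
The Casimir operator fixes commutators and kills the kernel of the extension,
so the kernel is zero.
Thus we need neither the algebras $T\oplus V$ and $L(T\oplus V)$,
nor the theory of reductive triples, nor any splitting theorem.
We quote only that $L(T)$ is a Lie algebra, which the statements presuppose,
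and Cartan's criterion that a semisimple Lie algebra in characteristic $0$
has a nondegenerate Killing form.

Several ideas are taken from \cite[\S\S 4--6]{Takahashi2024},
although none of its results is used:
the formulas for the two functors, the notion of tightness,
the view of its failure as a central extension, and the use of $\sigma-1$.
Central extensions of $L(T)$ are also studied,
from a categorical point of view, in \cite{BBW2026}.
The argument with the Casimir operator is classical.
It is the simplest case of the method behind Whitehead's lemmas
(see \cite[Chapter III]{Jacobson1962},
and \cite{Campbell1957} for arbitrary characteristic).

Section 2 contains the definitions.
In section 3 we carry out the matrix computation,
and in section 4 we prove that the kernel vanishes.
The equivalences of categories follow in section 5.

\section{Lie-Yamaguti algebras and their representations}

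The base field $\mathbb{K}$ has characteristic $0$,
and all algebras and representations are finite dimensional
(but see Remark \ref{rem_final}).
The definitions agree with those of \cite{Takahashi2024};
in some identities we have renamed the variables and rearranged the terms.

\subsection{Lie-Yamaguti algebras}

\begin{definition}[\cite{Yamaguti1969}]
A \emph{Lie-Yamaguti algebra} is a vector space $T$
with a bilinear product $x*y$ and a trilinear product $[x,y,z]=D_{x,y}(z)$,
both alternating in $x,y$,
such that every $D_{x,y}$ is a derivation of both products
and the cyclic sums over $x,y,z$ of $[x,y,z]+(x*y)*z$ and of $D_{x*y,z}$ vanish.
\end{definition}

We write $T*T$ and $[T,T,T]$ for the spans of the values of the two products,
and $D(T)\subseteq\End(T)$ for the span of the $D_{x,y}$.
The space $L(T)=T\oplus D(T)$ is a Lie algebra
(\cite{Nomizu1954}, \cite[Proposition 2.1]{Yamaguti1958}) with the bracket
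\begin{equation}\label{eq_lt}
[x,y]=x*y+D_{x,y},\qquad [h,x]=h(x),\qquad [h,h']=hh'-h'h
\end{equation}
for $x,y\in T$ and $h,h'\in D(T)$.
By the first formula, $T$ generates $L(T)$.

\begin{definition}[\cite{Yamaguti1969}]
A \emph{representation} of $T$ is a vector space $V$
with a linear map $\rho:T\to\End(V)$
and bilinear maps $\delta,\theta:T\times T\to\End(V)$ such that,
for all $x,y,z,w\in T$,
\begin{gather}
[\rho(x),\rho(y)]+\theta(y,x)-\theta(x,y)=\rho(x*y)+\delta(x,y), \tag{RLY1}\\
\rho(x)\theta(z,y)-\rho(y)\theta(z,x)=\theta(z,x*y), \tag{RLY2}\\
\theta(x,w)\rho(y)-\theta(y,w)\rho(x)=\theta(x*y,w), \tag{RLY3}\\
\theta(x,w)\theta(z,y)-\theta(y,w)\theta(z,x)
 =\delta(x,y)\theta(z,w)-\theta(z,[x,y,w]), \tag{RLY4}\\
{[}\delta(x,y),\rho(z)]=\rho([x,y,z]), \tag{RLY5}\\
\delta(x,y)\theta(z,w)-\theta(z,[x,y,w])-\theta(z,w)\delta(x,y)
 =\theta([x,y,z],w). \tag{RLY6}
\end{gather}
With the linear maps intertwining $\rho$, $\delta$ and $\theta$ as morphisms,
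these form the category $\Rep(T)$.
\end{definition}

\begin{definition}[\cite{Takahashi2024}]
A \emph{representation of the triple} $(L(T),T,D(T))$
is an $L(T)$-module $M$ with a decomposition $M=V\oplus S$
into $D(T)$-stable subspaces such that $T\cdot S\subseteq V$.
(The summands are called $M_{\mathrm{n}}$ and $M_{\mathrm{s}}$
in \cite{Takahashi2024}.)
Morphisms are module homomorphisms preserving both summands.

We call $M$ \emph{effective} if no nonzero element of $S$ is killed by $T$,
and \emph{minimal} if $S$ is spanned by the $S$-components
of the elements $xv$ with $x\in T$ and $v\in V$.
The effective minimal representations form the category $\Repem(L(T),T,D(T))$.
\end{definition}

\subsection{Infinitesimal $s$-manifolds}

\begin{definition}[\cite{Kowalski1980}, \cite{Takahashi2021}]
An \emph{infinitesimal $s$-manifold} $(T,\sigma)$
is a Lie-Yamaguti algebra $T$ with an automorphism $\sigma$
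such that $\sigma$ commutes with $D(T)$ and $\sigma-1$ is invertible.
A \emph{representation} of $(T,\sigma)$ is a representation $V$ of $T$
with an element $\psi\in\mathrm{GL}(V)$ such that
\begin{gather}
\rho(\sigma x)\psi=\psi\rho(x), \tag{RISM1}\\
\theta(x,\sigma y)=\psi\theta(x,y),\qquad
\theta(\sigma x,y)\psi=\theta(x,y), \tag{RISM2}\\
\delta(x,y)\psi=\psi\delta(x,y). \tag{RISM3}
\end{gather}
Requiring morphisms to intertwine $\psi$ as well,
we obtain the category $\Rep(T,\sigma)$.
\end{definition}

Here $D_{\sigma x,\sigma y}=\sigma D_{x,y}\sigma^{-1}=D_{x,y}$,
so $L(\sigma):=\sigma\oplus\id_{D(T)}$ is an automorphism of $L(T)$.

\begin{definition}[\cite{Takahashi2024}]
An object of $\Repem(L(T),L(\sigma))$
is an object $M=V\oplus S$ of $\Repem(L(T),T,D(T))$
together with a map $\tilde\psi=\psi\oplus\id_S$,
where $\psi\in\mathrm{GL}(V)$, such that
\begin{equation}\label{eq_equiv}
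L(\sigma)(a)\cdot\tilde\psi(m)=\tilde\psi(am)\qquad(a\in L(T),\ m\in M).
\end{equation}
Morphisms are required to intertwine $\tilde\psi$ as well.
\end{definition}

\section{Block matrices}

Let $V$ and $S$ be vector spaces.
Consider operators on $V\oplus S$ of the form
\begin{equation}\label{eq_blocks}
R_x=\begin{pmatrix}\rho(x)&\beta_x\\ \alpha_x&0\end{pmatrix},
\qquad
\Delta_{x,y}=\begin{pmatrix}\delta(x,y)&0\\ 0&\varepsilon(x,y)\end{pmatrix},
\end{equation}
depending linearly on each of $x,y\in T$, and put
\[
\theta(x,y):=\beta_y\alpha_x\in\End(V).
\]
As above, we call these data \emph{effective} if $\bigcap_x\mathrm{Ker}\,\beta_x=0$,
and \emph{minimal} if $\sum_x\alpha_x(V)=S$.
We are interested in the relations
\begin{equation}\label{eq_rel}
[R_x,R_y]=R_{x*y}+\Delta_{x,y},\qquad [\Delta_{x,y},R_z]=R_{[x,y,z]}.
\end{equation}
The upper right entry of the second relation, with $w$ in place of $z$, is
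\begin{equation}\label{eq_eps}
\beta_w\varepsilon(x,y)=\delta(x,y)\beta_w-\beta_{[x,y,w]}.
\end{equation}

\begin{lemma}\label{lem_blocks}
If \eqref{eq_rel} holds, then $(V,\rho,\delta,\theta)$ is a representation of $T$.
The converse is true for effective minimal data satisfying \eqref{eq_eps}.
\end{lemma}

\begin{proof}
Apart from \eqref{eq_eps} and $0=0$, the entries of \eqref{eq_rel} are
\begin{align}
[\rho(x),\rho(y)]+\beta_x\alpha_y-\beta_y\alpha_x&=\rho(x*y)+\delta(x,y), \tag{B1}\\
\rho(x)\beta_y-\rho(y)\beta_x&=\beta_{x*y}, \tag{B2}\\
\alpha_x\rho(y)-\alpha_y\rho(x)&=\alpha_{x*y}, \tag{B3}\\
\alpha_x\beta_y-\alpha_y\beta_x&=\varepsilon(x,y), \tag{B4}\\
{[}\delta(x,y),\rho(z)]&=\rho([x,y,z]), \tag{B5}\\
\varepsilon(x,y)\alpha_z-\alpha_z\delta(x,y)&=\alpha_{[x,y,z]}. \tag{B6}
\end{align}
Multiply the equations with source $S$, namely (B2) and (B4),
by $\alpha_z$ on the right.
Multiply those with target $S$, namely (B3), (B4) and (B6),
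by $\beta_w$ on the left.
After substituting \eqref{eq_eps}, the six equations read exactly (RLY1)--(RLY6).
For effective minimal data these steps are reversible,
since $z$ and $w$ are arbitrary.
\end{proof}

On a representation $M=V\oplus S$ of $(L(T),T,D(T))$,
the elements $x$ and $D_{x,y}$ act by operators of the form \eqref{eq_blocks},
and \eqref{eq_rel} holds by \eqref{eq_lt}.
A morphism of such representations intertwines all the blocks.
Hence we have a functor
\[
\mathcal{F}:\Repem(L(T),T,D(T))\to\Rep(T);\qquad M\mapsto(V,\rho,\delta,\theta).
\]
It is the functor $\mathcal{RLY}$ of \cite{Takahashi2024}.
In the other direction, the lemma gives the following.

\begin{construction}\label{const}
Let $(V,\rho,\delta,\theta)$ be any representation of $T$.
For $v\in V$ and $f\in\Hom(T,V)$, set
\[
\alpha_xv=\theta(x,\cdot\,)v,\qquad
\beta_xf=f(x),\qquad
\varepsilon(x,y)f=\delta(x,y)\circ f-f\circ D_{x,y},
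\]
and let $S=\sum_x\alpha_x(V)\subseteq\Hom(T,V)$.
Axiom (RLY6) says that
$\varepsilon(x,y)\alpha_z=\alpha_z\delta(x,y)+\alpha_{[x,y,z]}$,
so $\varepsilon(x,y)$ preserves $S$.
We thus have operators \eqref{eq_blocks} on $M:=V\oplus S$.
By definition they are effective and minimal,
they satisfy \eqref{eq_eps}, and $\beta_y\alpha_x$ is the given $\theta(x,y)$.
By Lemma \ref{lem_blocks}, they satisfy \eqref{eq_rel}.
\end{construction}

\section{Tightness}

It remains to decide whether the operators of Construction \ref{const}
come from an action of $L(T)$.

\begin{definition}[\cite{Takahashi2024}]
A representation of $T$ or of $(T,\sigma)$ is \emph{tight}
if $\sum_iD_{x_i,y_i}=0$ implies $\sum_i\delta(x_i,y_i)=0$.
The tight representations form full subcategories $\Rept(T)$ and $\Rept(T,\sigma)$.
\end{definition}

(Written out, the definition in \cite{Takahashi2024} asks that
restriction to $T$ be injective on the span of the operators
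$D_{x,y}\oplus\delta(x,y)$ on $T\oplus V$. This is the same condition.)

Fix a representation $V$ of $T$ and apply Construction \ref{const}.
In the product Lie algebra $L(T)\times\mathfrak{gl}(M)$, put
$\hat x=(x,R_x)$ and $\hat D_{x,y}=(D_{x,y},\Delta_{x,y})$.
By \eqref{eq_lt} and \eqref{eq_rel},
\begin{equation}\label{eq_hat}
[\hat x,\hat y]=\widehat{x*y}+\hat D_{x,y},\qquad
[\hat D_{x,y},\hat z]=\widehat{[x,y,z]}.
\end{equation}
Let $E$ be the subalgebra generated by the $\hat x$.
The projection $p:E\to L(T)$ is surjective, since $T$ generates $L(T)$.

\begin{lemma}\label{lem_kernel}
The kernel of $p$ is central in $E$.
It is zero if and only if $V$ is tight.
\end{lemma}

\begin{proof}
By \eqref{eq_hat}, the span of the $\hat x$ and the $\hat D_{x,y}$
lies in $E$ and is stable under every $\mathrm{ad}\,\hat z$, so it equals $E$.
Hence $\mathrm{Ker}\,p$ consists of the sums $k=\sum_i\hat D_{x_i,y_i}$
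with $\sum_iD_{x_i,y_i}=0$.
By \eqref{eq_hat}, such a $k$ commutes with the generators $\hat z$, so it is central.
Its second component is the operator $(v,f)\mapsto(dv,d\circ f)$,
where $d=\sum_i\delta(x_i,y_i)$.
Thus $k=0$ if and only if $d=0$.
\end{proof}

The next lemma is well known. We include its proof.

\begin{lemma}\label{lem_casimir}
Let $p:E\to\fg$ be any surjective homomorphism of Lie algebras with central kernel.
If the Killing form $\kappa$ of $\fg$ is nondegenerate,
then $\fg=[\fg,\fg]$ and $\mathrm{Ker}\,p\cap[E,E]=0$.
\end{lemma}

\begin{proof}
Take $\kappa$-dual bases $(e_i)$ and $(e^i)$ of $\fg$,
and let $C=\sum_ie_ie^i$ be the Casimir operator.
It commutes with $\fg$ on every module,
because $[u,e_i]=\sum_jc_{ij}e_j$ implies $[u,e^j]=-\sum_ic_{ij}e^i$.
On the adjoint module it is the identity, because
\[
\kappa(Cu,u')=\sum_i\kappa([e^i,u],[u',e_i])
=\sum_i\kappa(e^i,[u,[u',e_i]])
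=\kappa(u,u').
\]
In particular $\fg=[\fg,\fg]$.

Since the kernel is central, $\fg$ acts on $E$ by $p(a)\cdot b=[a,b]$.
For $a,b\in E$ we have $p(Cb)=Cp(b)=p(b)$, so $Cb-b$ is central and
\[
C[a,b]=[a,Cb]=[a,b].
\]
Thus $C$ is the identity on $[E,E]$, while it is zero on $\mathrm{Ker}\,p$.
\end{proof}

\begin{theorem}\label{thm_tight}
Let $T$ be a Lie-Yamaguti algebra with $L(T)$ semisimple.

(1) If $[T,T,T]=T$, then every representation of $T$ is tight.

(2) If $(T,\sigma)$ is an infinitesimal $s$-manifold,
then every representation of $(T,\sigma)$ is tight.
\end{theorem}

\begin{proof}
Given a representation, form $E$ as above and consider the subspace
\[
T_0=\{x\in T\mid \hat x\in[E,E]\}.
\]
It is enough to prove $T_0=T$.
Indeed, $[E,E]$ then contains the generators of $E$, so $E=[E,E]$,
and the two lemmas give $\mathrm{Ker}\,p=0$ and the tightness.

(1) The second formula of \eqref{eq_hat} shows that $[T,T,T]\subseteq T_0$.

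(2) By (RISM1) and (RISM2), replacing $x,y$ by $\sigma x,\sigma y$
conjugates $\rho(x)$, $\rho(y)$, $\rho(x*y)$, $\theta(x,y)$ and $\theta(y,x)$ by $\psi$.
So (RLY1) and (RISM3) give
$\delta(\sigma x,\sigma y)=\psi\delta(x,y)\psi^{-1}=\delta(x,y)$.
Together with $D_{\sigma x,\sigma y}=D_{x,y}$,
this yields $\hat D_{\sigma x,\sigma y}=\hat D_{x,y}$.
By \eqref{eq_hat},
\[
[\widehat{\sigma x},\widehat{\sigma y}]-[\hat x,\hat y]
=\widehat{\sigma(x*y)}-\widehat{x*y},
\]
and therefore $(\sigma-1)(T*T)\subseteq T_0$.
Also $(\sigma-1)[T,T,T]\subseteq[T,T,T]\subseteq T_0$.
Taking $T$-components in $L(T)=[L(T),L(T)]$ gives $T=T*T+[T,T,T]$.
Hence $T=(\sigma-1)T\subseteq T_0$.
\end{proof}

\section{Equivalence of categories}

\begin{theorem}\label{thm_ly}
For every Lie-Yamaguti algebra $T$, the functor $\mathcal{F}$ is an equivalence
from $\Repem(L(T),T,D(T))$ to $\Rept(T)$.
\end{theorem}

\begin{proof}
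Each $\mathcal{F}(M)$ is tight, since $\delta(x,y)$ is the action of $D_{x,y}$ on $V$.
Conversely, let $V$ be tight.
By Lemma \ref{lem_kernel}, $p$ is bijective,
so $E$ is the graph of a homomorphism $L(T)\to\mathfrak{gl}(M)$
sending $x$ to $R_x$ and $D_{x,y}$ to $\Delta_{x,y}$.
This makes the space $M=V\oplus S$ of Construction \ref{const}
an effective minimal representation with $\mathcal{F}(M)=V$.

To see that $\mathcal{F}$ is fully faithful,
let $M=V\oplus S$ and $M'=V'\oplus S'$ be effective minimal representations,
and let $\chi:V\to V'$ be a morphism in $\Rep(T)$.
Since $T$ generates $L(T)$,
a linear map $\chi\oplus\eta:M\to M'$ is a morphism exactly when
\[
\eta\alpha_x=\alpha'_x\chi\quad\text{and}\quad\beta'_x\eta=\chi\beta_x
\qquad(x\in T).
\]
Every $s\in S$ can be written as $\sum_i\alpha_{x_i}v_i$,
and the first condition forces $\eta(s)=\sum_i\alpha'_{x_i}\chi v_i$.
For all $y\in T$ we have
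\[
\beta'_y\sum_i\alpha'_{x_i}\chi v_i
=\sum_i\theta'(x_i,y)\chi v_i
=\chi\sum_i\theta(x_i,y)v_i
=\chi\beta_ys.
\]
As $M'$ is effective, this shows that the formula for $\eta(s)$ depends only on $s$.
It also verifies the second condition.
So $\chi$ extends uniquely to a morphism $M\to M'$.
\end{proof}

Combining this with Theorem \ref{thm_tight} (1) proves the first main result.

\begin{corollary}\label{cor_ly}
Let $T$ be a Lie-Yamaguti algebra with $L(T)$ semisimple and $[T,T,T]=T$.
Then $\mathcal{F}:\Repem(L(T),T,D(T))\to\Rep(T)$ is an equivalence of categories.
\end{corollary}

\begin{theorem}\label{thm_ism}
For every infinitesimal $s$-manifold $(T,\sigma)$,
the assignment $(M,\psi\oplus\id_S)\mapsto(\mathcal{F}(M),\psi)$
is an equivalence from $\Repem(L(T),L(\sigma))$ to $\Rept(T,\sigma)$.
\end{theorem}

\begin{proof}
A map $\chi\oplus\eta$ intertwines $\psi\oplus\id$ and $\psi'\oplus\id$
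if and only if $\chi$ intertwines $\psi$ and $\psi'$.
By Theorem \ref{thm_ly}, it therefore suffices to show the following:
for an effective minimal $M=V\oplus S$ and $\psi\in\mathrm{GL}(V)$,
the map $\tilde\psi=\psi\oplus\id_S$ satisfies \eqref{eq_equiv}
if and only if $\psi$ satisfies (RISM1)--(RISM3).

The elements $a$ satisfying \eqref{eq_equiv} for all $m$ form a subalgebra of $L(T)$.
So \eqref{eq_equiv} is equivalent to $R_{\sigma x}\tilde\psi=\tilde\psi R_x$
for all $x\in T$, that is, to
\[
\rho(\sigma x)\psi=\psi\rho(x),\qquad
\beta_{\sigma y}=\psi\beta_y,\qquad
\alpha_{\sigma x}\psi=\alpha_x\qquad(x,y\in T).
\]
The first equation is (RISM1).
Multiplying the second by $\alpha_x$ on the right
and the third by $\beta_y$ on the left turns them into (RISM2),
and this is reversible because $M$ is minimal and effective.
Finally, (RISM3) follows from \eqref{eq_equiv} with $a=D_{x,y}$.
\end{proof}

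Theorem \ref{thm_tight} (2) now gives the second main result.

\begin{corollary}\label{cor_ism}
Let $(T,\sigma)$ be an infinitesimal $s$-manifold with $L(T)$ semisimple.
Then the functor of Theorem \ref{thm_ism} is an equivalence
from $\Repem(L(T),L(\sigma))$ to $\Rep(T,\sigma)$.
\end{corollary}

\begin{remark}\label{rem_final}
(1)
We never used that $V$ or $M$ is finite dimensional,
and the characteristic entered only through Cartan's criterion.
All the results therefore hold over any field
and for representations of any dimension,
if ``$L(T)$ is semisimple'' is read as
``the Killing form of $L(T)$ is nondegenerate.''

(2)
For semisimple $L(T)$, the condition $[T,T,T]=T$ in Corollary \ref{cor_ly}
is also necessary.
If it fails, choose a nonzero linear form $\lambda$ on $T$ vanishing on $[T,T,T]$.
As in \cite[Remark 6.6]{Takahashi2024},
the maps $\rho=\lambda$, $\theta=0$ and $\delta(x,y)=-\lambda(x*y)$
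satisfy (RLY1)--(RLY6) on $V=\mathbb{K}$.
Construction \ref{const} gives $S=0$.
If $V$ were tight, $L(T)$ would thus act nontrivially on a $1$-dimensional space,
which contradicts $L(T)=[L(T),L(T)]$.
\end{remark}

\end{document}
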